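\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title{\textbf{Low regularity well-posedness for a two-dimensional capillary-gravity model and the Shrira equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem on $\R^2$ for the Akers--Milewski model of capillary-gravity waves and for the Shrira equation, both known to be locally well-posed in $H^s$ for $s>3/2$. For either sign of the transverse dispersion we prove unconditional local well-posedness for $s\geq1$. For the hyperbolic sign this is sharp, since norm inflation occurs just below $H^1$. For the elliptic sign, which includes the Shrira equation, we prove local well-posedness for $s>(\sqrt{17}-3)/4\approx0.281$, with Lipschitz dependence in $H^{-1/2}$, and we show that such dependence fails below this exponent. Well-posedness in the energy space follows, globally in time below the Gagliardo--Nirenberg mass threshold.
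\end{abstract}

\section{Introduction}

We consider real solutions of the initial value problem (IVP)
\begin{equation}\label{EQ}
\begin{cases}
\partial_tu+\kappa\cH_xu-\cH_x\partial_x^2u-\beta\cH_x\partial_y^2u+u\partial_xu=0,\qquad (x,y)\in\R^2,\ t\in\R,\\
u(0)=u_0,
\end{cases}
\end{equation}
where $\kappa\in\{0,1\}$, $\beta\in\{1,-1\}$ and $\cH_x$ is the Fourier multiplier $-i\sign(\xi)$. We call $\beta=1$ the \emph{elliptic} sign and $\beta=-1$ the \emph{hyperbolic} sign. The case $\kappa=1$ comes from the work of Akers and Milewski \cite{AM} on capillary-gravity waves. The case $\kappa=0$, $\beta=1$ is the Shrira equation for waves in shear flows \cite{PS}.

For $\kappa=1$, local well-posedness (LWP) in $H^s(\R^2)$ was obtained for $s>2$ in \cite{Du}. Ria\~no \cite[Theorem 1.1]{Ri} lowered this to $s>3/2$ for both signs, and also treated anisotropic spaces related to the energy, again with $s>3/2$. For the Shrira equation, LWP for $s>3/2$ is due to Bustamante, Jim\'enez and Mej\'ia \cite{BJM}. The same exponent has been reached on the torus \cite{Sc,Ri}. We know of no well-posedness result for \eqref{EQ} with $s\leq3/2$. The flow map is not $C^2$ at any Sobolev regularity (see \cite{Ri}), so a direct contraction argument is not available.

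When $\kappa=0$ the equation has an $L^2$-critical scaling. In all cases the $L^2$ norm is formally conserved. For $\beta=1$ the conserved energy is
\[
E(u)=\frac12\mathcal D(u)+\frac\kappa2\|D_x^{-1/2}u\|_{L^2}^2-\frac16\int u^3,\qquad
\mathcal D(u)=\|D_x^{1/2}u\|_{L^2}^2+\|D_x^{-1/2}\partial_yu\|_{L^2}^2,
\]
where $D_x^{a}$ has symbol $|\xi|^a$. The energy space $\cX$ has norm $\|f\|_{\cX}^2=\|f\|_{L^2}^2+\kappa\|D_x^{-1/2}f\|_{L^2}^2+\mathcal D(f)$. In the notation of \cite{Ri} it is $X^{1/2}$ if $\kappa=1$ and $\widetilde X^{1/2}$ if $\kappa=0$.

To state our results, let
\[
s_*=\frac{\sqrt{17}-3}{4}=0.2807\ldots
\]
be the positive root of $2s^2+3s=1$. We work in one of the two cases
\[
\text{(A)}\quad \beta=\pm1,\ \ s_0=1;\qquad\qquad \text{(B)}\quad \beta=1,\ \ s_*<s_0<\tfrac12 .
\]
The auxiliary spaces $Z^{s_0}$ are defined in Section \ref{spaces}.

\begin{theorem}\label{main}
Assume {\rm(A)} or {\rm(B)}, and let $s\geq s_0$ and $R>0$. There is $T=T(R,s,s_0)>0$ such that, for every $u_0\in H^s(\R^2)$ with $\|u_0\|_{H^{s_0}}\leq R$, the IVP \eqref{EQ} has a unique solution
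\[
u\in C([0,T];H^s(\R^2))\cap Z^{s_0}([0,T]).
\]
On this set of data, $u_0\mapsto u$ is continuous from $H^s$ to $C([0,T];H^s)$, and any two solutions satisfy
\begin{equation}\label{bounds}
\|u\|_{L^\infty_TH^s}\lesssim\|u_0\|_{H^s},\qquad \|u-u'\|_{L^\infty_TH^{-1/2}}\lesssim\|u_0-u_0'\|_{H^{-1/2}}.
\end{equation}
If $s\geq1$, uniqueness holds in the whole class $C([0,T];H^s(\R^2))$.
\end{theorem}

Thus \eqref{EQ} is LWP for $s\geq1$ when $\beta=-1$, and for $s>s_*$ when $\beta=1$. The second range contains the energy regularity. Indeed $\|f\|_{\dot H^{1/2}}^2\leq\mathcal D(f)$, so $\cX\subset H^{1/2}$, and the best constant $C_*$ in
\[
\Big|\int f^3\Big|\leq C_*\|f\|_{L^2}\,\mathcal D(f)
\]
is finite.

\begin{theorem}\label{energy}
Let $\beta=1$. The IVP \eqref{EQ} is locally well-posed in $\cX$, and its solutions conserve $\|u\|_{L^2}$ and $E(u)$. If $\|u_0\|_{L^2}<3/C_*$, the solution is global and bounded in $\cX$.
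\end{theorem}

Our last result shows that neither threshold in Theorem \ref{main} can be lowered.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(i)] Let $\beta=-1$ and $1/2<s<1$. There are times $t_n\to0$ and solutions $u_n\in C([0,t_n];H^\infty)$ with $\|u_n(0)\|_{H^s}\to0$ and $\|u_n(t_n)\|_{H^s}\to\infty$.
\item[(ii)] Let $\beta=1$, $\bar s<s_*$ and $\sigma\geq-1/2$. There are no $R,T,C>0$ such that all data $u_0,u_0'\in H^\infty$ with $H^{\bar s}$ norm less than $R$ have solutions in $C([0,T];H^\infty)$ satisfying
\[
\|u-u'\|_{L^\infty_TH^\sigma}\leq C\|u_0-u'_0\|_{H^\sigma}.
\]
\end{itemize}
\end{theorem}

\begin{remarks}
(i) The first bound in \eqref{bounds} therefore cannot hold with $s_0<1$ when $\beta=-1$, and the second cannot hold with $s_0<s_*$ when $\beta=1$.

(ii) Theorem \ref{sharp} (ii) does not exclude a flow that is merely continuous. We leave open whether the elliptic problem is well-posed in that sense for $0\leq s\leq s_*$. We do not treat the periodic problem.
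\end{remarks}

The proof of Theorem \ref{main} does not cut time into frequency-dependent intervals. We measure a frequency-localized wave by testing its mass density against all weights that increase along every curve whose velocity is close to the group velocity. This norm is controlled by the local conservation of mass, so it does not see the large phase shifts caused by low frequencies. It yields the bilinear $L^2$ estimate of free waves, which is enough in case (A). In case (B) we add a bound on the modulation and prove a trilinear estimate (Proposition \ref{tri}) whose loss comes from one factor only.

Several ideas come from earlier work. Our weights are escape functions in the spirit of Doi \cite{Do}. Bilinear estimates have been derived from local conservation laws in \cite{PV,IT,TZ}. Closest to our viewpoint is the paper of Hernandez \cite{He}, who dominates a \emph{free} Schr\"odinger wave by Lipschitz tubes and recovers bilinear and multilinear restriction estimates in this way. The induction on scales behind Proposition \ref{tri} is modelled on Guth's proof \cite{Gu} of the multilinear Kakeya inequality of \cite{BCT}. Trilinear transversality was applied to a two-dimensional quadratic problem in \cite{BHHT}, and the use of modulations inside energy estimates follows \cite{MV}. The space $H^{-1/2}$ for differences and the frequency weights in the continuity argument are familiar from the Benjamin--Ono equation \cite{IT2,KT}.

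Section \ref{prel} fixes notation, and Section \ref{spaces} introduces the function spaces and their estimates. Theorems \ref{main} and \ref{energy} are proved in Section \ref{wp}, and Theorem \ref{sharp} in Section \ref{ill}. The appendix contains the proof of Proposition \ref{tri}.

\section{Notation and preliminaries}\label{prel}

We write $z=(x,y)$ and $\zeta=(\xi,\eta)$. The symbol $\nabla$ is the spatial gradient and $D=-i\nabla$. For a function of $(t,z)$, the norms $L^p$ and the product $\langle\cdot,\cdot\rangle$ refer to $\R^3$. Outside Section \ref{ill}, $M$ and $N$ are dyadic numbers $\geq1$. Set
\[
p(\zeta)=\kappa+\xi^2+\beta\eta^2,\quad \omega=\sign(\xi)p,\quad c(\zeta)=-2(\xi,\beta\eta),\quad S(t)=e^{itp(D)},\quad \cL=\partial_t-ip(D).
\]
The equation reads $\partial_tu-i\omega(D)u+\frac12\partial_x(u^2)=0$, and $|c(\zeta)-c(\zeta')|=2|\zeta-\zeta'|$. The next fact follows from the classical energy method, which uses only that $i\omega(D)$ is a skew-adjoint multiplier (see \cite{Io,Du,Ri}).

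\begin{lemma}\label{smooth}
Each $u_0\in H^\infty(\R^2)$ has a unique maximal solution $u\in C([0,T^*);H^\infty)$. If $T^*<\infty$, then $\|u(t)\|_{H^3}$ is unbounded on $[0,T^*)$.
\end{lemma}

Fix an even probability density $k\sim\langle z\rangle^{-3}$ on $\R^2$ with $\widehat k$ supported in the unit ball. One obtains it by convolving $\langle z\rangle^{-3}$ with a nonnegative band-limited Schwartz function. Put $k_\lambda=\lambda^2k(\lambda\,\cdot)$, so that $k_\lambda*k_\lambda\sim k_\lambda$. Suppose that the spatial Fourier transform of $g$ is supported in $B(\zeta_0,2\lambda)$. A reproducing kernel and the Cauchy--Schwarz inequality give
\begin{equation}\label{loc}
|g|^2+\lambda^{-2}|(D-\zeta_0)g|^2\lesssim k_\lambda*|g|^2 .
\end{equation}
With $J=\re\big(\bar g\,(c(D)-c(\zeta_0))g\big)$, the local conservation of mass then takes the form
\begin{equation}\label{mass}
(\partial_t+c(\zeta_0)\cdot\nabla)|g|^2+\dv J=2\re(\bar g\,\cL g),\qquad |J|\lesssim\lambda\,k_\lambda*|g|^2 .
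\end{equation}
The constants in \eqref{loc} and \eqref{mass} are absolute.

Let $\delta>0$ be a small absolute constant. Choose a partition of unity $1=\sum_\alpha\chi_\alpha(\zeta)$, where $\chi_\alpha$ is a smooth bump adapted to and supported in $B(\zeta_\alpha,\delta N_\alpha)$, the number $N_\alpha$ is dyadic, $N_\alpha/2\leq\max(1,|\zeta_\alpha|)\leq2N_\alpha$, and each value of $N_\alpha$ occurs $O_\delta(1)$ times. For real $u$ we put
\[
u_\alpha=(\one_{\xi>0}\chi_\alpha)(D)u,\qquad\text{so that}\qquad u=\sum_\alpha(u_\alpha+\overline{u_\alpha}).
\]

The operators $U_hf(t)=S(h)f(t-h)$ form the unitary group $e^{-h\cL}$ on $L^2(\R^3)$. Let $\vartheta\in\mathcal S(\R)$, with $\widehat\vartheta$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Define
\[
A_h=\frac1h\int_0^hU_{h'}\,dh',\qquad Q_{\leq L}=\int L\vartheta(Lh)U_h\,dh,\qquad Q_{>L}=1-Q_{\leq L}.
\]
The operator $Q_{\leq L}$ restricts the space-time frequency $(\tau,\zeta)$ to $|\tau-p(\zeta)|\leq2L$.

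\section{Function spaces and multilinear estimates}\label{spaces}

\subsection{Function spaces}

An \emph{$\alpha$-wave} is a function $f\in L^2(\R^3)$ with spatial frequencies in $B(\zeta_\alpha,2\delta N_\alpha)$. Let $\mathcal B_\alpha$ be the closed ball with center $c(\zeta_\alpha)$ and radius $10^{-3}N_\alpha$. An \emph{$\alpha$-curve} is a Lipschitz map $\gamma:\R\to\R^2$ with $\gamma'\in\mathcal B_\alpha$ a.e. We identify it with its graph.

Let $\Psi_\alpha$ be the set of spatial convolutions $\psi=k_{\delta N_\alpha}*\psi_0$, where $\psi_0:\R^3\to[0,1]$ is Lipschitz and $(\partial_t+c\cdot\nabla)\psi_0\geq0$ for all $c\in\mathcal B_\alpha$. This set is translation invariant and contains $1$. The function $a_\psi=(\partial_t+c(\zeta_\alpha)\cdot\nabla)\psi$ satisfies
\begin{equation}\label{psi}
10^{-3}N_\alpha|\nabla\psi|\leq a_\psi,\qquad k_{\delta N_\alpha}*a_\psi\lesssim a_\psi,\qquad |\nabla\psi|\lesssim N_\alpha .
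\end{equation}
If $g$ has spatial frequencies in $B(\zeta_\alpha,2\delta N_\alpha)$, then \eqref{mass} and \eqref{psi} give $|\int\nabla\psi\cdot J\,dz|\leq C\delta\int a_\psi|g|^2dz$ with $C$ absolute. We take $C\delta\leq1/2$, and obtain
\begin{equation}\label{gard}
\Big|\frac d{dt}\int\psi|g|^2dz-\int a_\psi|g|^2dz-2\re\int\psi\bar g\,\cL g\,dz\Big|\leq\frac12\int a_\psi|g|^2dz .
\end{equation}
From now on constants may depend on $\delta$. For an $\alpha$-wave $f$ define
\[
\|f\|_F^2=\|f\|_{L^2}^2+\sup_{\psi\in\Psi_\alpha}\int_{\R^3}a_\psi|f|^2,\qquad
[f]=\sup_{h>0}\frac{\|U_hf-f\|_{L^2}}{h^{1/2}},\qquad
[f]_\alpha=\sup_{0<h\leq N_\alpha^{-2}}\frac{\|U_hf-f\|_{L^2}}{h^{1/2}}.
\]
Weights depending only on $t$ show that $\|f\|_{L^\infty_tL^2_z}\leq\|f\|_F$. In case (B) we fix $\theta\in(s_*,s_0)$. We set
\[
\|f\|_Z=\|f\|_F\quad\text{in case (A)},\qquad \|f\|_Z=\|f\|_F+N_\alpha^{-\theta}[f]+[f]_\alpha\quad\text{in case (B)}.
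\]
For a positive sequence $b=(b_N)$, a compact interval $I$ and real $u\in C(I;L^2)$, let
\[
\|u\|_{Z^b(I)}^2=\sum_\alpha b_{N_\alpha}^2\|\one_Iu_\alpha\|_Z^2,\qquad \|u(t)\|_{H^b}^2=\sum_\alpha b_{N_\alpha}^2\|u_\alpha(t)\|_{L^2_z}^2 .
\]
Then $\sup_I\|u(t)\|_{H^b}\leq\|u\|_{Z^b(I)}$. When $b_N=N^s$ we write $Z^s(I)$, and the $H^b$ norm is equivalent to the $H^s$ norm.

\subsection{Linear estimates}

\begin{lemma}\label{lin}
Let $I=[t_0,t_1]$ with $|I|\leq1$, and let $g\in C^1(I;L^2)$ be such that $f=\one_Ig$ is an $\alpha$-wave. With $H=\one_I\cL g$,
\begin{align}
\|f\|_F^2&\lesssim\|g(t_0)\|_{L^2_z}^2+\sup_{\psi\in\Psi_\alpha}|\re\langle H,\psi f\rangle|,\label{lin1}\\
h^{-1}\|U_hf-f\|_{L^2}^2&\lesssim\|f\|_F^2+|\langle H,f-A_hf\rangle|,\qquad h>0.\label{lin2}
\end{align}
In particular $\|f\|_Z\lesssim\|g(t_0)\|_{L^2_z}+\|H\|_{L^1_tL^2_z}$.
\end{lemma}

\begin{proof}
For \eqref{lin1}, integrate \eqref{gard} over $I$, and use $\psi=1$ to bound $\|g(t_1)\|_{L^2_z}$. Weights depending only on $t$ then control $\|f\|_{L^2}$. Next, $f-U_hf=h\cL A_hf$, so
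\[
\|f-U_hf\|_{L^2}^2=2\re\langle f,f-U_hf\rangle=2h\re\langle f,\cL A_hf\rangle .
\]
Integration by parts on $I$ turns the right-hand side into $-2h\re\langle H,A_hf\rangle+O(h\|f\|_{L^\infty_tL^2_z}^2)$. Since $|2\re\langle H,f\rangle|\leq\|f\|^2_{L^\infty_tL^2_z}$, we get \eqref{lin2}.
\end{proof}

The norms $F$ and $Z$ are translation invariant, so convolution with an $L^1(\R^2)$ kernel is bounded for them. We need four more operations.

\begin{lemma}\label{ops}
On $\alpha$-waves, $A_h$, $Q_{\leq L}$ and multiplication by the indicator of a time interval are uniformly bounded for $F$ and for $Z$. If $f$ has spatial frequencies in $B(\zeta_\alpha,\delta N_\alpha)$ and $\psi\in\Psi_\alpha$, then $\psi f$ is an $\alpha$-wave and $\|\psi f\|_Z\lesssim\|f\|_Z$.
\end{lemma}

\begin{proof}
The norm $F$ is monotone in $|f|$, and
$\|U_h(\one_If)-\one_If\|_{L^2}\leq\|U_hf-f\|_{L^2}+2h^{1/2}\|f\|_F$. This settles $\one_I$.

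Let $\psi\in\Psi_\alpha$, $V=(1,c(\zeta_\alpha))$ and $\Phi(\sigma,h)=\int_{\R^3}\psi(\cdot+\sigma V)|U_hf|^2$. Applying \eqref{gard} to the free waves $h\mapsto S(h)f(t)$ and integrating in $t$, we find
$0\leq\frac12\partial_\sigma\Phi\leq\partial_h\Phi\leq\frac32\partial_\sigma\Phi$. In particular $\Phi$ is nondecreasing in the direction $(2,-1)$. For $h>0$ it follows that
\begin{equation}\label{avg}
\int_{-h}^h\int_{\R^3}a_\psi|U_{h'}f|^2\,dh'\leq2\big(\Phi(0,h)-\Phi(0,-h)\big)\leq2\big(\Phi(2h,0)-\Phi(-2h,0)\big)\leq8h\|f\|_F^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $A_h$ and $Q_{\leq L}$ are bounded for $F$. They commute with the group $U$, so they are bounded for $Z$.

For the last assertion it remains to prove
\begin{equation}\label{comm}
\|\psi U_hf-U_h(\psi f)\|_{L^2}^2\lesssim h\|f\|_F^2 .
\end{equation}
Let $g,\tilde g$ solve $\cL g=\cL\tilde g=0$ with frequencies in $B(\zeta_\alpha,2\delta N_\alpha)$, and let $\|\tilde g(0)\|_{L^2_z}=1$. By \eqref{gard} and polarization,
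\[
\int_{\R^3}a_\psi|\tilde g|^2\leq2,\qquad
\Big|\frac d{dt}\int\psi g\overline{\tilde g}\,dz\Big|\lesssim\Big(\int a_\psi|g|^2dz\Big)^{1/2}\Big(\int a_\psi|\tilde g|^2dz\Big)^{1/2}.
\]
Fix $t$, take $g(t')=S(t'-t)f(t)$, integrate over $[t,t+h]$ and take the supremum over $\tilde g$. This gives
\[
\|\psi(t+h)S(h)f(t)-S(h)(\psi f)(t)\|_{L^2_z}^2\lesssim\int_0^h\int a_\psi(t+h')|S(h')f(t)|^2\,dz\,dh' .
\]
Integration in $t$ and \eqref{avg} yield \eqref{comm}.
\end{proof}

\subsection{Bilinear and trilinear estimates}

For an $\alpha$-wave $f$ and a Borel set $E\subset\R^3$, define
\[
\mu_f(E)=\sup\Big\{\int_EW|f|^2:\ W\geq0\text{ Borel},\ \int_\R W(t,\gamma(t))\,dt\leq1\text{ for every $\alpha$-curve }\gamma\Big\}.
\]
One may think of $\mu_f(E)$ as the mass that passes through $E$. Adding weights shows that
\begin{equation}\label{super}
\sum_i\mu_f(E_i)\leq n\,\mu_f\Big(\bigcup_iE_i\Big)\qquad\text{if every $\alpha$-curve meets at most $n$ of the sets $E_i$.}
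\end{equation}
The class of admissible weights $W$ is stable under convolution with probability measures.

\begin{lemma}\label{curves}
We have $\mu_f(\R^3)\lesssim\|f\|_F^2$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $W$ is bounded with compact support. Let $\lambda=\delta N_\alpha$, $W_1=k_\lambda*W$ and
\[
\psi_0(t,z)=\sup\Big\{\int_{-\infty}^tW_1(t',\gamma(t'))\,dt':\ \gamma\text{ an $\alpha$-curve},\ \gamma(t)=z\Big\}\in[0,1].
\]
Translating curves shows that $\psi_0$ is Lipschitz in $z$. Extending and truncating them gives, for $h>0$ and $c\in\mathcal B_\alpha$,
\[
\int_0^hW_1(t+h',z+h'c)\,dh'\leq\psi_0(t+h,z+hc)-\psi_0(t,z)\leq C_{W,\alpha}h .
\]
So $\psi_0$ is Lipschitz and $(\partial_t+c\cdot\nabla)\psi_0\geq W_1$. Hence $\psi=k_\lambda*\psi_0\in\Psi_\alpha$ and $a_\psi\gtrsim k_\lambda*W$. By \eqref{loc}, $\int W|f|^2\lesssim\int a_\psi|f|^2$.
\end{proof}

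In what follows $f_j$ is an $\alpha_j$-wave, $N_j=N_{\alpha_j}$ and $\zeta_j=\zeta_{\alpha_j}$. We write $f^+=f$ and $f^-=\bar f$. We say that $f_1,f_2$ are \emph{separated at scale $N$} if $N_1,N_2\leq N$ and $|\zeta_1-\zeta_2|\geq N/100$. In that case there is a unit vector $e$ such that
\begin{equation}\label{sep}
e\cdot(\gamma_1'-\gamma_2')\geq N/100\qquad\text{for all $\alpha_1$-curves $\gamma_1$ and $\alpha_2$-curves $\gamma_2$.}
\end{equation}

\begin{lemma}\label{bil}
If $f_1,f_2$ are separated at scale $N$, then
\begin{equation}\label{bil1}
\|f_1f_2\|_{L^2}\lesssim(N_1/N)^{1/2}\|f_1\|_F\|f_2\|_F .
\end{equation}
For any three waves with $M=N_1=\min N_j$ and $N=\max N_j$, and any choice of signs,
\begin{equation}\label{triA}
\Big|\int_{\R^3}f_1^\pm f_2^\pm f_3^\pm\Big|\lesssim(M/N)^{1/2}\|f_1\|_F\big(\|f_2\|_F\|f_3\|_{L^2}+\|f_2\|_{L^2}\|f_3\|_F\big).
\end{equation}
\end{lemma}

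\begin{proof}
Let $\lambda=\delta N_1$. By \eqref{sep}, $\int k_\lambda(\gamma_1-\gamma_2)\,dt\lesssim N_1/N$. Apply Lemma \ref{curves} to $f_1$ with the weight $k_\lambda(z-\gamma_2(t))$. It shows that $W=k_\lambda*|f_1|^2$ has integral $O(N_1N^{-1}\|f_1\|_F^2)$ along every $\alpha_2$-curve. Since $|f_1|^2\lesssim W$, Lemma \ref{curves} applied to $f_2$ gives \eqref{bil1}.

If $N\leq2$, then \eqref{triA} follows from Bernstein's inequality. Otherwise, a nonzero integral forces $|\pm\zeta_1\pm\zeta_2\pm\zeta_3|\leq6\delta N$. With $d=\max_j|\zeta_1-\zeta_j|$ this implies $|\zeta_1|\leq2d+6\delta N$, and then $N/2\leq3d+6\delta N$. So $f_1$ is separated at scale $N$ from $f_2$ or from $f_3$, and \eqref{bil1} applies.
\end{proof}

For the elliptic sign, \eqref{triA} can be improved when $M$ is large. The next estimate is proved in the appendix.

\begin{prop}\label{tri}
Assume {\rm(B)} and let $\theta'>\theta$. With $M=\min N_j$ and $N=\max N_j$,
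\[
\Big|\int_{\R^3}f_1^\pm f_2^\pm f_3^\pm\Big|\lesssim N^{\theta'}(MN)^{-1/2}\prod_{j=1}^3\|f_j\|_Z .
\]
\end{prop}

In case (B) we have $\theta(3+2s_0)>s_*(3+2s_*)=1$. We can therefore fix $\theta'\in(\theta,s_0)$ with
\begin{equation}\label{theta}
\tfrac12-2\theta+\theta'\big(\tfrac12-s_0\big)<0 .
\end{equation}
This is where the condition $s_0>s_*$ is used. For an interval $I$ of length $T\leq1$, let $\Gamma=T^{1/2}M$ and $\nu=1/2$ in case (A), and let $\Gamma=\min(T^{1/2}M,N^{\theta'})$ and $\nu=(s_0-\theta')/2$ in case (B). Applying \eqref{triA} and Proposition \ref{tri} to the waves $\one_If_j$, we obtain in both cases
\begin{equation}\label{T}
\Big|\int_{I\times\R^2}f_1^\pm f_2^\pm f_3^\pm\Big|\lesssim\frac{\Gamma}{(MN)^{1/2}}\prod_{j=1}^3\|f_j\|_Z,\qquad \Gamma\leq T^\nu\Big(\frac MN\Big)^{2\nu}N^{s_0}.
\end{equation}

\section{Well-posedness results}\label{wp}

\subsection{Energy estimates}

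\begin{prop}\label{en}
Let $I=[t_0,t_0+T]$ with $T\leq1$, and let $u,u'\in Z^{s_0}(I)$ solve the equation in \eqref{EQ}. If $b_N\leq b_{2N}\leq Ab_N$ for all $N$, then
\begin{equation}\label{en1}
\|u\|_{Z^b(I)}^2\lesssim_A\|u(t_0)\|_{H^b}^2+T^{\nu/2}\|u\|_{Z^{s_0}(I)}\|u\|_{Z^b(I)}^2 .
\end{equation}
Moreover,
\begin{equation}\label{en2}
\|u-u'\|_{Z^{-1/2}(I)}^2\lesssim\|(u-u')(t_0)\|_{H^{-1/2}}^2+T^{\nu/2}\|u+u'\|_{Z^{s_0}(I)}\|u-u'\|_{Z^{-1/2}(I)}^2 .
\end{equation}
\end{prop}

\begin{proof}
Take $v=w=u$ for \eqref{en1}, and $v=(u+u')/2$, $w=u-u'$ for \eqref{en2}. All functions are extended by zero outside $I$. Put
\[
\mathsf v=\|v\|_{Z^{s_0}(I)},\qquad \mathsf w_N=\sum_{N_\alpha=N}\|w_\alpha\|_Z,\qquad \tilde{\mathsf w}_N=\sum_{M\sim N}\mathsf w_M .
\]
Fix $\alpha$ and let $N=N_\alpha$. Let $v_{\rm lo}$ be the sum of $v_{\alpha'}+\overline{v_{\alpha'}}$ over $N_{\alpha'}\leq N/64$, and let $v_{\rm hi}=v-v_{\rm lo}$. Set $m(\zeta)=i\max(\xi,0)\chi_\alpha(\zeta)$. Since $vw\in C(I;L^1)$, we have $w_\alpha\in C^1(I;L^2)$. Since $m(D)(v_{\rm lo}^2)=0$, on $I$ we have
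\[
-\cL w_\alpha=m(D)(v_{\rm lo}w)+m(D)G,
\]
where $G=\frac12v_{\rm hi}^2$ for \eqref{en1} and $G=v_{\rm hi}w$ for \eqref{en2}. The symbol $m$ is smooth in $\eta$ and $\partial_\xi^2m$ is a measure, so its kernel obeys $|\mathcal K(z)|\lesssim N^3\langle Nx\rangle^{-2}\langle Ny\rangle^{-3}$. Consequently
\begin{equation}\label{ker}
\|\mathcal K\|_{L^1}\lesssim N,\qquad \int|\mathcal K(z)|\min(1,M|z|)\,dz\lesssim M\log(2N/M)\quad\text{for }M\leq N .
\end{equation}
By Lemma \ref{lin} we must pair $\cL w_\alpha$ with $g=\psi w_\alpha$ and, in case (B), with $g=w_\alpha-A_hw_\alpha$. Lemma \ref{ops} gives $\|g\|_Z\lesssim\mathsf w_N$ for both.

\medskip\noindent\textbf{Estimate for $G$.} Decompose both factors of $G$ into waves. If the second has frequency $M$, the first has frequency $\sim\max(M,N)$. Thus \eqref{T} and \eqref{ker} give
\begin{equation}\label{G}
|\langle m(D)G,g\rangle|\lesssim T^\nu\,\mathsf v\,\mathsf w_N\mathcal R_N,\qquad
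\mathcal R_N=\sum_M\Big(\frac NM\Big)^{1/2}\min\Big(\frac MN,\frac NM\Big)^{2\nu}\mathsf w_M .
\end{equation}
For \eqref{en1}, the sum defining $\mathcal R_N$ is restricted to $M\gtrsim N$.

\medskip\noindent\textbf{Low frequencies in the norm $F$.} Let $\ell=v_{\alpha'}+\overline{v_{\alpha'}}$ with $M=N_{\alpha'}\leq N/64$. In $m(D)(\ell w)$ we may replace $w$ by the sum $\tilde w$ of its pieces of frequency $\sim N$. Then
\[
m(D)(\ell w)=\ell\,\partial_xw_\alpha+\int\mathcal K(z')\big(\ell(\cdot-z')-\ell\big)\tilde w(\cdot-z')\,dz' .
\]
As $\ell$ is real, $2\re\langle\ell\partial_xw_\alpha,\psi w_\alpha\rangle=-\int(\psi\,\partial_x\ell+\ell\,\partial_x\psi)|w_\alpha|^2$. On $\alpha'$-waves, $\partial_x$ and $f\mapsto f(\cdot-z')-f$ are convolutions with kernels of $L^1$ norm $O(M)$ and $O(\min(1,M|z'|))$. By \eqref{T} and \eqref{ker},
\[
|\re\langle m(D)(\ell w),\psi w_\alpha\rangle|\lesssim T^\nu\Big(\frac MN\Big)^{\frac12+2\nu-s_0}\log\Big(\frac{2N}M\Big)\mathsf v\,\tilde{\mathsf w}_N^2+\|\ell\|_{L^\infty}\int|\partial_x\psi||w_\alpha|^2 .
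\]
The exponent $\frac12+2\nu-s_0$ is positive in both cases. Also $\|\ell\|_{L^\infty}\lesssim M^{1-s_0}\mathsf v\leq M^{1-\nu}\mathsf v$, while \eqref{psi} gives
\begin{equation}\label{psix}
\int|\partial_x\psi||w_\alpha|^2\lesssim\min(N^{-1},TN)\,\mathsf w_N^2\leq T^{\nu/2}N^{\nu-1}\mathsf w_N^2 .
\end{equation}
The sum over $\alpha'$ is therefore $O(T^{\nu/2}\mathsf v\,\tilde{\mathsf w}_N^2)$.

\medskip\noindent\textbf{Low frequencies in the modulation seminorms.} Assume (B) and let $g=w_\alpha-A_hw_\alpha$. We use \eqref{T} with $\Gamma\leq(T^{1/2}M)^{\frac12+s_0}N^{\theta'(\frac12-s_0)}$ to get
\[
N^{-2\theta}|\langle m(D)(\ell w),g\rangle|\lesssim N^{\frac12-2\theta}M^{-\frac12-s_0}\Gamma\,\mathsf v\,\tilde{\mathsf w}_N^2\leq T^{1/4}N^{\frac12-2\theta+\theta'(\frac12-s_0)}\mathsf v\,\tilde{\mathsf w}_N^2 .
\]
By \eqref{theta}, this can be summed over the $O(\log N)$ values of $\alpha'$. If $h\leq N^{-2}$, then $\|g\|_{L^2}\leq N^{-1}\mathsf w_N$. In this case \eqref{bil1} and Bernstein's inequality give
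\[
|\langle m(D)(\ell w),g\rangle|\lesssim\|\ell\tilde w\|_{L^2}\mathsf w_N\lesssim\min\big((M/N)^{1/2},T^{1/2}M\big)M^{-s_0}\mathsf v\,\tilde{\mathsf w}_N^2\leq T^{\nu/2}(M/N)^{\frac{1-\nu}2}\mathsf v\,\tilde{\mathsf w}_N^2 ,
\]
which is again summable.

\medskip
Since $\tilde{\mathsf w}_N\lesssim\mathcal R_N$, Lemma \ref{lin} now yields
\[
\mathsf w_N^2\lesssim\sum_{N_\alpha=N}\|w_\alpha(t_0)\|_{L^2_z}^2+T^{\nu/2}\,\mathsf v\,\mathcal R_N^2 .
\]
Multiply by $b_N^2$ for \eqref{en1}, or by $N^{-1}$ for \eqref{en2}, and sum over $N$ using Schur's test.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We call $b$ \emph{admissible} if $b_N\leq b_{2N}\leq2^{s+3}b_N$ for all $N$.

\subsubsection{A priori estimates for smooth solutions}

Let $u\in C([0,T];H^\infty)$ be a solution with $T\leq1$, and put $R_1=\|u\|_{L^\infty_TH^{s_0}}$. By Lemma \ref{lin}, $\|u\|_{Z^b([0,T])}$ is finite for every admissible $b$. Let $Y(r)$ be the supremum of $\|u\|_{Z^{s_0}(I)}$ over the intervals $I\subset[0,T]$ of length at most $r$. The triangle inequality and \eqref{en1} give
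\[
Y(2r)\leq2Y(r),\qquad Y(r)^2\leq CR_1^2+Cr^{\nu/2}Y(r)^3 .
\]
As $Y$ is bounded, $Y(r)\leq\sqrt{2C}R_1$ for small $r$. If $T^{\nu/2}R_1$ is small, the two inequalities carry this bound from $r$ to $2r$ as long as $2r\leq T$. So $Y(T)\lesssim R_1$, and \eqref{en1} gives
\begin{equation}\label{apriori}
\|u\|_{Z^b([0,T])}\lesssim\|u_0\|_{H^b}\qquad\text{for all admissible }b .
\end{equation}
In particular $R_1\lesssim\|u_0\|_{H^{s_0}}$. Now $R_1$ depends continuously on $T$. A continuity argument and Lemma \ref{smooth}, used with $b_N=N^3$, provide $T=T(R,s,s_0)$ such that every smooth solution with $\|u_0\|_{H^{s_0}}\leq R$ exists on $[0,T]$ and satisfies \eqref{apriori}. After decreasing $T$, \eqref{en2} gives the second bound in \eqref{bounds} for these solutions.

\subsubsection{Existence and continuity of the flow map}

Let $u_{0,n}\to u_0$ in $H^s$, with $u_{0,n}\in H^\infty$ and $\|u_{0,n}\|_{H^{s_0}}\leq R$. A convergent sequence has uniformly small frequency tails. Hence there is an admissible $b$ with $b_N/N^s\to\infty$ and $\sup_n\|u_{0,n}\|_{H^b}<\infty$. The solutions $u_n$ are bounded in $L^\infty_TH^b$ and Cauchy in $C([0,T];H^{-1/2})$. They therefore converge in $C([0,T];H^s)$ to a solution $u$. By the last assertion of Lemma \ref{lin}, each $\one_{[0,T]}(u_n)_\alpha$ converges in the norm $Z$. So \eqref{apriori} and \eqref{bounds} hold for the limits. The same argument now applies to any convergent sequence of data in $H^s$, and proves continuity of the flow map.

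\subsubsection{Uniqueness}

By Lemma \ref{ops}, $\|u\|_{Z^{s_0}(I)}\lesssim\|u\|_{Z^{s_0}([0,T])}$ for $I\subset[0,T]$. Applying \eqref{en2} on consecutive short intervals gives uniqueness in $Z^{s_0}([0,T])$.

It remains to show that every solution $u\in C([0,T];H^1)$ belongs to the space $Z^1([0,T])$ of case (A). Let $R_1=\|u\|_{L^\infty_TH^1}$, let $I\subset[0,T]$ be a short interval starting at $t_0$, and put $\mathsf u_N=\sum_{N_\alpha=N}\|\one_Iu_\alpha\|_F$. Since $u^2\in L^\infty_TL^2$ and $\|u_\alpha(t)\|_{L^2_z}\lesssim R_1/N_\alpha$, \eqref{lin1} shows that $\mathsf u_N$ is bounded.

We repeat the proof of \eqref{en1} with \eqref{triA} in place of \eqref{T}. The factor measured in $L^2$ has frequency $N'$ comparable to the largest of the three, and we estimate it using $\|\one_Iu_{\alpha'}\|_{L^2}\lesssim|I|^{1/2}R_1/N'$. Together with \eqref{psix} we use $\|u_{\rm lo}\|_{L^\infty}\lesssim R_1\log(2N)$. The result is
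\[
\mathsf u_N^2\lesssim\sum_{N_\alpha=N}\|u_\alpha(t_0)\|_{L^2_z}^2+|I|^{1/4}R_1\Big(\sum_M\min\Big(\frac MN,\frac NM\Big)^{5/4}\mathsf u_M\Big)^2 .
\]
For $b_N=\min(N,N_0^2/N)$, the sum $\sum b_N^2\mathsf u_N^2$ is finite and $b_N/b_M\leq\max(N/M,M/N)$. If $|I|^{1/4}R_1$ is small, Schur's test gives $\sum b_N^2\mathsf u_N^2\lesssim R_1^2$ uniformly in $N_0$. Letting $N_0\to\infty$, we get $u\in Z^1(I)$. Finitely many such intervals cover $[0,T]$. \qed

\subsection{Proof of Theorem \ref{energy}}

Let $u_0\in H^\infty\cap\cX$. Since $\partial_x(u^2)$ is continuous in time with values in $\cX$, Duhamel's formula shows that $e^{-it\omega(D)}u(t)$ is $C^1$ with values in $\cX$. Differentiation then gives the conservation of $\|u\|_{L^2}$ and $E$.

For general $u_0\in\cX$, apply Theorem \ref{main} with $s=1/2$ to the data $\one_{|\zeta|\leq n}(D)u_0$. The solutions are bounded in $\cX$, and they converge in $C([0,T];H^{1/2})\subset C([0,T];L^2\cap L^3)$. So the $L^2$ norm is conserved, $u(t)\in\cX$, and $E(u(t))\leq E(u_0)$ by weak lower semicontinuity. The equation is invariant under $(t,x)\mapsto(-t,-x)$. After decreasing $T$, continuous dependence shows that the backward solution issued from $u(t)$ is $u$. This gives the reverse inequality, so $E$ is conserved.

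Let $u_{0,n}\to u_0$ in $\cX$ and $t_n\to t$. Then $u_n(t_n)\to u(t)$ in $H^{1/2}$, and the conservation laws give $\|u_n(t_n)\|_\cX\to\|u(t)\|_\cX$. Hence $u_n(t_n)\to u(t)$ in $\cX$. This proves both $u\in C([0,T];\cX)$ and continuity of the flow map. Finally,
\[
2E(u)\geq\kappa\|D_x^{-1/2}u\|_{L^2}^2+\big(1-\tfrac13C_*\|u_0\|_{L^2}\big)\mathcal D(u).
\]
If $\|u_0\|_{L^2}<3/C_*$, the $\cX$ norm stays bounded and the local result can be iterated. \qed

\section{Proof of Theorem \ref{sharp}}\label{ill}

\subsection{Proof of Theorem \ref{sharp} (i)}

We use a small dispersion limit, as in \cite{CCT}, along the null direction of $\xi^2-\eta^2$. Given $\varepsilon>0$ and $N$ large, let $K=\varepsilon^{-2}N^{-1}$ and
\[
u(t,x,y)=N^{-s}U(\tau,X,Y),\qquad (\tau,X,Y)=(N^{1-s}t,\,N(x+y),\,Ky).
\]
The equation becomes
\[
\partial_\tau U+U\partial_XU+N^{s-1}\mathcal PU=0,\qquad \mathcal P=\cH_X(\kappa+2\varepsilon^{-2}\partial_X\partial_Y+K^2\partial_Y^2).
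\]
A change of variables gives
\begin{equation}\label{scal}
\|u(0)\|_{H^s}\lesssim\varepsilon\|U(0)\|_{H^s},\qquad \|u(t)\|_{H^s}\gtrsim\varepsilon\|D_X^sU(\tau)\|_{L^2}.
\end{equation}
Take $U(0)=g(X)\chi(Y)$ with $g,\chi\in C_c^\infty(\R)$, $g'\geq-1$, $0\leq\chi\leq1$, and with $g(X)=-X$ and $\chi=1$ on $[-1,1]$. The solution $V$ of $\partial_\tau V+V\partial_XV=0$ with this datum is smooth and compactly supported for $\tau<1$. It equals $-X/(1-\tau)$ for $|X|\leq1-\tau$, $|Y|\leq1$. Restricting the Gagliardo seminorm in $X$ to this set shows that $\|D_X^sV(\tau)\|_{L^2}\gtrsim(1-\tau)^{1/2-s}$. Fix $\tau_0<1$ with $\|D_X^sV(\tau_0)\|_{L^2}\geq\varepsilon^{-2}$.

Since $\mathcal P$ is skew-adjoint, $W=U-V$ satisfies
\[
\frac d{d\tau}\|W\|_{H^3}\lesssim\big(\|V\|_{H^4}+\|W\|_{H^3}\big)\|W\|_{H^3}+N^{s-1}\|\mathcal PV\|_{H^3},\qquad W(0)=0 .
\]
So for large $N$ the smooth solution $U$ exists on $[0,\tau_0]$, and $U(\tau_0)\to V(\tau_0)$ in $H^3$ as $N\to\infty$. By \eqref{scal}, $\|u(0)\|_{H^s}\lesssim\varepsilon$ and $\|u(N^{s-1}\tau_0)\|_{H^s}\gtrsim\varepsilon^{-1}$ for all large $N$. As $\varepsilon$ is arbitrary, (i) follows. \qed

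\subsection{Proof of Theorem \ref{sharp} (ii)}

We trap a packet of frequency $N$ in a waveguide made by a wave of frequency $M\ll N$. A very small change of the waveguide will reverse the sign of the packet.

Suppose that $R,T,C$ exist, with $T\leq1$, and denote the flow by $\Phi_t$. Let $\mathcal E(U)=\partial_tU-i\omega(D)U+U\partial_xU$. If a real $U\in C^2([0,T];H^\infty)$ satisfies $\|U\|_{L^\infty_TH^{\bar s}}<R$, then
\begin{equation}\label{stab}
\|\Phi_TU(0)-U(T)\|_{H^\sigma}\leq CT\|\mathcal E(U)\|_{L^\infty_TH^\sigma}.
\end{equation}
This is the usual error formula for Lipschitz flows (cf.\ \cite{Br}). Indeed, for a partition $(t_i)$ with small step $h$,
\[
\|\Phi_{T-t_i}U(t_i)-\Phi_{T-t_{i+1}}U(t_{i+1})\|_{H^\sigma}\leq C\|\Phi_hU(t_i)-U(t_{i+1})\|_{H^\sigma}\leq Ch\|\mathcal E(U)\|_{L^\infty_TH^\sigma}+O_U(h^2),
\]
and we sum over $i$ and let $h\to0$.

\medskip\noindent\textbf{The approximate solutions.} Fix $s$ with $\max(\bar s,1/4)<s<s_*$, so that $d=2s^2+3s\in(7/8,1)$. For $M\to\infty$ set
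\[
N=M^{3+2s},\qquad B=N^{-s}M^{1/2}=M^{1/2-d}\leq M^{-3/8},\qquad X=x+2Nt .
\]
Choose a real even $V$ with $\widehat V\in C_c^\infty(\R\setminus\{0\})$ and a real nonzero $\phi\in\mathcal S(\R)$ with $-\phi''-V\phi=-\phi$. Such a pair exists: a large multiple of any nonzero $V$ of this kind produces a negative eigenvalue, which a dilation turns into $-1$. Let $\chi\in C_c^\infty(\R)$ be real and equal to $1$ on $[-3,3]$. Let $b(t,X)\neq0$ solve $\partial_tb=-i\partial_X^2b$ with $\widehat b(0)\in C_c^\infty(-1,1)$. For $|\eta|\sim M$ put $\xi(\eta)=N-(N^2-\kappa-\eta^2)^{1/2}$. Then $\xi(\eta)\sim M^2/N$ and $p(\xi(\eta),\eta)=2N\xi(\eta)$.

For $m=M$ and for $m=M'=(M^2+\pi/T)^{1/2}$, define
\begin{align*}
\ell&=\frac m{2\pi N}\,\chi(x/N)\int\cos(\xi(\eta)X)\,e^{i\eta y}\,\widehat V(\eta/m)\,d\eta,\\
f&=N^{-s}m^{1/2}\phi(my)\,b(t,X)\,e^{iNx+i(N^2+\kappa-m^2)t},\\
U_m&=\ell+2\re f+r,\qquad r=\frac{2\re(f^2)-|f|^2}{2N}.
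\end{align*}
The functions $f$ and $f^2$ have frequencies in $\{\xi>0\}$, and a direct computation gives $\cL f=-im^2V(my)f$.

Say that $G$ has \emph{size} $A$ if $\|\partial_x^i\partial_y^jG\|_{L^\infty_TL^2_z}\lesssim_{i,j}M^jA$ for all $i,j\geq0$. Then $\|G\|_{H^\sigma}\lesssim N^{\sigma+1/2}A$. Also $\|e^{inNx}G\|_{H^\sigma}\lesssim N^\sigma A$ for each fixed integer $n\neq0$, and we call $e^{inNx}G$ an \emph{oscillating} term of size $A$. The packet $f$ is oscillating of size $N^{-s}$, and $\ell$ has size $M^{-s}$. The corresponding bounds in $L^\infty$ hold with $A=B$ for $f$ and with $A=M^2/N$ for $\ell$. An $x$-derivative of $\ell$ gains a factor $M^2/N$. We have $\|U_m\|_{L^\infty_TH^{\bar s}}\to0$.

\medskip\noindent\textbf{The error.} We claim that
\begin{equation}\label{err}
\|\mathcal E(U_m)\|_{L^\infty_TH^\sigma}=o(N^{\sigma-s}).
\end{equation}
It suffices that the oscillating terms have size $o(N^{-s})$ and the others have size $o(N^{-s-1/2})$, where $N^{-s-1/2}=M^{-3/2-s-d}$. We write $\mathcal E(U_m)=\mathcal E_1+2\re(\mathcal E_2+\mathcal E_3)+\mathcal E_4+\mathcal E_5$ as follows.

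\begin{itemize}
\item $\mathcal E_1=\mathcal E(\ell)$. Without the factor $\chi(x/N)$, $\ell$ solves the linear equation. This factor shifts $\xi=\pm\xi(\eta)$ by $\xi'$, with weight $N|\widehat\chi(N\xi')|$. We have $N|\xi|\sim M^2$ and
\[
|\omega(\xi+\xi',\eta)-\omega(\xi,\eta)|\lesssim|\xi'|+|\xi'|^2+M^2\one_{|\xi'|\geq|\xi|}.
\]
So the linear part has size $N^{-1}M^{-s}$. The term $\ell\partial_x\ell$ has size $(M^2/N)^2M^{-s}$. Both are $O(M^{-2-5s})=o(N^{-s-1/2})$.

\item $\mathcal E_2=\cL f+\partial_x(\ell f)=i\big(N\ell-m^2V(my)\big)f+f\partial_x\ell+\ell(\partial_x-iN)f$. Since $\chi(x/N)=1$ for $|X|\leq N$, Taylor expansion of the cosine gives
\[
|\partial_x^i\partial_y^j(N\ell-m^2V(my))|\lesssim M^{j+2}(M^2/N)^2\langle X\rangle^2=M^{j-4s}\langle X\rangle^2 .
\]
So $\mathcal E_2$ is oscillating of size $(M^{-4s}+M^2/N)N^{-s}$.

\item $\mathcal E_3=\frac1{2N}\cL(f^2)+f\partial_xf=\frac1N\big(f\cL f+\frac{i\kappa}2f^2+i(\partial_yf)^2+i\partial_xf\,(\partial_x-iN)f\big)$. This is oscillating of size $BN^{-s}$.

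\item $\mathcal E_4=\partial_x|f|^2-\frac1{2N}(\partial_t-i\omega(D))|f|^2$. The function $(\partial_t-2N\partial_x)|f|^2$ has size $BN^{-s}$. So $\mathcal E_4$ has size $M^2N^{-1}BN^{-s}\leq M^{-1/8}N^{-s-1/2}$.

\item $\mathcal E_5=\partial_x\big(r(\ell+2\re f+r/2)\big)$. Its oscillating terms have size $BN^{-s}$, and the others have size $BN^{-1-s}$.
\end{itemize}
This proves \eqref{err}.

\medskip\noindent\textbf{Conclusion.} We have $M'/M=1+O(M^{-2})$. The two functions $\ell$ differ by a term of size $M^{-2-s}$ with $|\eta|\sim M$. Its $H^\sigma$ norm is at most a constant times
\[
M^{\sigma-2-s}\leq N^{\sigma+1/2}M^{-5/2-s}=M^{d-1}N^{\sigma-s}=o(N^{\sigma-s}).
\]
The correctors $r$ are $o(N^{\sigma-s})$ in $H^\sigma$. Up to oscillating terms of size $M^{-2}N^{-s}$, the two packets $f$ are equal at $t=0$ and opposite at $t=T$. Therefore
\[
\|U_M(0)-U_{M'}(0)\|_{H^\sigma}=o(N^{\sigma-s}),\qquad \|U_M(T)-U_{M'}(T)\|_{H^\sigma}\sim N^{\sigma-s}.
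\]
By \eqref{stab} and \eqref{err}, this contradicts the Lipschitz bound for $\Phi_T$. \qed

\section{Appendix: proof of Proposition \ref{tri}}

We begin with two bounds for an $\alpha$-wave $f$. From the formulas
\[
Q_{>L}f=\int L\vartheta(Lh)(f-U_hf)\,dh,\qquad \cL Q_{\leq L}f=\int L^2\vartheta'(Lh)(U_hf-f)\,dh
\]
we obtain
\begin{equation}\label{mod}
L^{1/2}\|Q_{>L}f\|_{L^2}+L^{-1/2}\|\cL Q_{\leq L}f\|_{L^2}\lesssim
\begin{cases}N_\alpha^\theta\|f\|_Z,&L>0,\\ \|f\|_Z,&L\gtrsim N_\alpha^2.\end{cases}
\end{equation}
For the second line we used $\|U_hf-f\|_{L^2}\lesssim(|h|^{1/2}+N_\alpha|h|)[f]_\alpha$, which follows from the group law. The other bound is
\begin{equation}\label{L4}
\|f\|_{L^4}\lesssim N_\alpha^{\theta/2}\log(2N_\alpha)\|f\|_Z .
\end{equation}
To prove it, let $\|f\|_Z=1$, $g_1=Q_{\leq1}f$, and $g_L=(Q_{\leq L}-Q_{\leq L/2})f$ for dyadic $L\geq2$. Partition $\R$ into intervals $I$ of length $1/L$. The Strichartz inequality $\|S(t)\varphi\|_{L^4(\R^3)}\lesssim\|\varphi\|_{L^2}$ and Duhamel's formula give
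\[
\|\one_Ig_L\|_{L^4}\lesssim d_I:=L^{1/2}\|\one_Ig_L\|_{L^2}+L^{-1/2}\|\one_I\cL g_L\|_{L^2}.
\]
Here $d_I\lesssim\|f\|_{L^\infty_tL^2_z}\leq1$, and $\sum d_I^2\lesssim N_\alpha^{2\theta}$ by \eqref{mod}. So $\|g_L\|_{L^4}\lesssim N_\alpha^{\theta/2}$. For $L>N_\alpha^2$ we use instead Bernstein's inequality in $z$, and in $t$ for $S(-t)g_L(t)$. This gives $\|g_L\|_{L^4}\lesssim N_\alpha^{1/2}L^{1/4}\|g_L\|_{L^2}\lesssim N_\alpha^{1/2}L^{-1/4}$. Summing over $L$ proves \eqref{L4}.

\begin{proof}[Proof of Proposition \ref{tri}]
Normalize $\|f_j\|_Z=1$. By \eqref{triA} we may assume that $M$ is large. We may also assume that $|\pm\zeta_1\pm\zeta_2\pm\zeta_3|\leq6\delta N$, so the two largest $N_j$ are comparable. After conjugating and relabelling, the integrand is $f_1f_2f_3$, or it is $f_1f_2\overline{f_3}$ with $N_1\leq N_2$.

\medskip\noindent\textbf{Step 1: nonresonant interactions.} Suppose that the integrand is $f_1f_2f_3$, or that $|\zeta_1\cdot\zeta_2|\geq\frac12|\zeta_1||\zeta_2|$. The resonance function is $p(\zeta)+p(\zeta')+p(\zeta+\zeta')$ for the integrand $f_1f_2f_3$, and $2\zeta\cdot\zeta'-\kappa$ for $f_1f_2\overline{f_3}$. In both cases its modulus is $\gtrsim MN$ on the Fourier supports of $f_1$ and $f_2$. So if $L$ is a small multiple of $MN$, the integral vanishes when $Q_{\leq L}$ is applied to all three factors.

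By Lemma \ref{ops}, each remaining term consists of a factor $Q_{>L}f_j$ and two waves of $Z$ norm $O(1)$. If $N_j\leq2^{10}M$, then $L\gtrsim N_j^2$, and \eqref{mod} and \eqref{L4} bound the term by $L^{-1/2}N^\theta\log^2N$. Otherwise the other two waves have frequencies $M$ and $\sim N$, and they are separated. Then \eqref{mod} and \eqref{bil1} bound the term by $L^{-1/2}N^\theta$.

\medskip\noindent\textbf{Step 2: geometry of the remaining interactions.} From now on the integrand is $f_1f_2\overline{f_3}$ and $|\zeta_1\cdot\zeta_2|<\frac12|\zeta_1||\zeta_2|$. Then $|\zeta_1\pm\zeta_2|\geq\frac{\sqrt3}2|\zeta_2|$ and $|\zeta_3-\zeta_1-\zeta_2|\leq6\delta N$. It follows that $N\leq8N_2$, $N_3\sim N$, $N_1\sim M$, and that $f_1$ is separated at scale $N$ from both $f_2$ and $f_3$. By \eqref{mod} and \eqref{bil1}, replacing $f_2,f_3$ by $Q_{\leq N^2}f_2,Q_{\leq N^2}f_3$ changes the integral by $O(N^{-1})$. We may therefore assume that $f_2,f_3$ have time frequencies $O(N^2)$ and $Z$ norms $O(1)$.

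Let $K\geq4/\delta$ be an integer to be chosen, and $\lambda=N_1/K$. \emph{Until the end of the proof, constants do not depend on $K$ unless this is indicated.} For $j=2,3$ write $f_j=\sum_{n\in\lambda\mathbb Z^2}f_{j,n}$, where $f_{j,n}=\varphi((D-n)/\lambda)f_j$ and $\varphi\in C_c^\infty(B(0,2))$ generates a partition of unity. Parseval's identity for Fourier series and the Cauchy--Schwarz inequality give
\begin{equation}\label{sq}
\sum_n|f_{j,n}|^2\lesssim k_\lambda*|f_j|^2 .
\end{equation}
Only the pairs $(n_2,n_3)$ with $|n_2-\zeta_2|\leq3\delta N_2$ and $|n_3-n_2-\zeta_1|\leq3\delta N_1$ contribute to the integral. Each lattice point belongs to $O(K^2)$ such pairs.

Fix a pair. Let $c_1=c(\zeta_1)$, $c_2=c(n_2)$, $c_3=c(n_3)$ and $V_j=(1,c_j)$, and define linear coordinates by $(t,z)=\sum_jX_jV_j$. The triangle $c_1c_2c_3$ has area $\sim MN$. Its height from $c_1$ is at least $N_2/2$, and its other two heights are $\sim M$. The numbers $X_j(1,c)$ are the barycentric coordinates of $c$ in this triangle. Hence
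\begin{equation}\label{geo}
|\det(V_1,V_2,V_3)|\sim MN,\qquad|\nabla X_j|\lesssim N_1^{-1},\qquad X_1(1,c)\geq\tfrac12\ \text{ and }\ |X_j(1,c)|\lesssim1\ \text{ for }c\in\mathcal B_{\alpha_1}.
\end{equation}

\medskip\noindent\textbf{Step 3: discretization.} An \emph{$r$-cell} is a set $q=\{X\in r(\mathbf i+[0,1)^3)\}$ with $\mathbf i\in\mathbb Z^3$. We denote its concentric dilates by $3q$ and $5q$. It has volume $\sim r^3MN$, duration $3r$ and spatial diameter $O(Nr)$. Let $\mathbf k(t,z)=N^2\langle N^2t\rangle^{-2}k_\lambda(z)$. For $j=2,3$ let $\rho_j=\mathbf k*|f_{j,n_j}|^2$, with convolution in space-time. As in \eqref{loc}, $|f_{j,n_j}|^2\lesssim\rho_j$. Define
\[
\mu_1(q)=\mu_{f_1}(q),\qquad \mu_j(q)=\frac1r\int_{3q}\rho_j\quad(j=2,3),\qquad
\Sigma(r)=\sum_{(n_2,n_3)}\ \sum_{r\text{-cells }q}\big(\mu_1\mu_2\mu_3\big)(q)^{1/2}.
\]
If $r=N^{-2}$, then $\rho_j\sim r\mu_j(q)/|q|$ on $q$. The weight $W=(3r)^{-1}\one_q$ shows that $\int_q|f_1|^2\leq3r\mu_1(q)$. Thus $\int_q|f_1f_{2,n_2}f_{3,n_3}|\lesssim r^{3/2}|q|^{-1/2}(\mu_1\mu_2\mu_3)(q)^{1/2}$, and
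\begin{equation}\label{base}
\Big|\int f_1f_2\overline{f_3}\Big|\lesssim(MN)^{-1/2}\,\Sigma(N^{-2}).
\end{equation}

We also claim that, for every $r>0$ and $j=2,3$,
\begin{equation}\label{pair}
\sum_{(n_2,n_3)}\ \sum_{r\text{-cells }q}\mu_1(q)\mu_j(q)\lesssim K^2 .
\end{equation}
Tile $\R^3$ by boxes $\Delta$ of dimensions $r\times Nr\times Nr$ in the variables $(t,x,y)$. Let $\Delta^*$ be a fixed dilate of $\Delta$, large enough to contain each $r$-cell $q$ for which $3q$ meets $\Delta$. The weight $W=r^{-1}\sum_\Delta\mu_{f_1}(\Delta^*)\one_\Delta$ does not depend on the pair, and $\sum_q\mu_1(q)\mu_j(q)\leq27\int W\rho_j$.

The integral of $W$ along an $\alpha_j$-curve $\gamma$ is at most the sum of $\mu_{f_1}(\Delta^*)$ over the boxes $\Delta$ that $\gamma$ meets. An $\alpha_1$-curve $\gamma_1$ can meet one of these $\Delta^*$ only while $|\gamma_1-\gamma|\lesssim Nr$. By \eqref{sep} this happens within a time interval of length $O(r)$, so $\gamma_1$ meets $O(1)$ of them. By \eqref{super} and Lemma \ref{curves}, the integral of $W$ along $\gamma$ is $O(1)$. Now \eqref{sq} and Lemma \ref{curves} for $f_j$ bound the left-hand side of \eqref{pair} by $CK^2\int(\mathbf k*W)|f_j|^2\lesssim K^2$.

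\medskip\noindent\textbf{Step 4: from scale $r$ to scale $r'=Kr$.} For $j=2,3$ and an $r'$-cell $q'$, put
\[
g_j=Q_{\leq1/r'}f_{j,n_j},\qquad\tilde\rho_j=\mathbf k*|g_j|^2,\qquad e_j=\mathbf k*\big(|f_{j,n_j}-g_j|^2+|r'\cL g_j|^2\big),\qquad\epsilon_j(q')=\frac1{r'}\int_{3q'}e_j .
\]
Then $\rho_j\leq2\tilde\rho_j+2e_j$ and $\tilde\rho_j\leq2\rho_j+2e_j$. By orthogonality and \eqref{mod},
\begin{equation}\label{eps}
\sum_{(n_2,n_3)}\sum_{q'}\epsilon_j(q')\lesssim K^2N^{2\theta}.
\end{equation}

Fix a pair and a cell $q'$, and index the $K^3$ $r$-cells in $q'$ by $(i_1,i_2,i_3)$. A \emph{$j$-column} is a set of $K$ of these cells that differ only in $i_j$. Let $\Lambda_j$ be the sum over all $j$-columns $\mathcal C$ of $\max_{q\in\mathcal C}\mu_j(q)$. We claim that
\begin{equation}\label{col}
\Lambda_j\lesssim K\mu_j(q'),\qquad\Lambda_j\lesssim\mu_j(q')+K\epsilon_j(q'),\qquad j=2,3 .
\end{equation}
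The first bound follows on replacing each maximum by a sum. For the second, let $q_0$ be the first cell of a column $\mathcal C$. Let $0\leq\chi\leq1$ be a cutoff adapted to $q_0$, equal to $1$ on $3q_0$ and supported in $5q_0$. By \eqref{geo}, $\lambda|\nabla\chi|\lesssim\lambda/(rN_1)=1/r'$. Put $\Phi(\sigma)=\int\chi(\cdot-\sigma V_j)\tilde\rho_j$. We convolve the identity \eqref{mass} for $g_j$, with $\zeta_0=n_j$, against $\mathbf k$. The resulting flux is $O(\lambda\tilde\rho_j)$, and the source is at most $(\tilde\rho_j+e_j)/r'$ in modulus. Hence
\[
\frac{\Phi(\sigma)}{r'}+|\Phi'(\sigma)|\lesssim\frac1{r'}\int_{5q_0+\sigma V_j}(\rho_j+e_j).
\]
Integrating over $0\leq\sigma\leq r'-r$, we obtain
\[
\max_{q\in\mathcal C}\frac1r\int_{3q}\tilde\rho_j\leq\frac1r\sup_{[0,r'-r]}\Phi\lesssim\frac1{r'}\int_{\mathcal C^*}(\rho_j+e_j),\qquad\mathcal C^*=\bigcup_{q\in\mathcal C}5q .
\]
The sets $\mathcal C^*$ lie in $3q'$ and have bounded overlap. Moreover $\sum_{q\subset q'}r^{-1}\int_{3q}e_j\lesssim K\epsilon_j(q')$. This proves \eqref{col}.

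By the last part of \eqref{geo}, an $\alpha_1$-curve meets $O(1)$ of the cells with a given index $i_1$. So \eqref{super} gives $\sum_{i_2,i_3}\mu_1(q)\lesssim\mu_1(q')$ for each $i_1$. Bound $\mu_2(q)$ and $\mu_3(q)$ by their column maxima, which depend only on $(i_1,i_3)$ and on $(i_1,i_2)$. The Cauchy--Schwarz inequality, first in $(i_2,i_3)$ and then in $i_1$, gives
\[
\sum_{q\subset q'}(\mu_1\mu_2\mu_3)(q)^{1/2}\lesssim\big(\mu_1(q')\Lambda_2\Lambda_3\big)^{1/2}.
\]
Using both bounds in \eqref{col}, we have $\Lambda_2\Lambda_3\lesssim\mu_2\mu_3+K^2(\mu_2\epsilon_3+\epsilon_2\mu_3)$ at $q'$. No product $\epsilon_2\epsilon_3$ appears, and this is why the loss $N^\theta$ is paid only once. We sum over $q'$ and over the pairs. The Cauchy--Schwarz inequality, \eqref{pair} and \eqref{eps} yield
\begin{equation}\label{rec}
\Sigma(r)\leq C_0\,\Sigma(Kr)+C_KN^\theta ,
\end{equation}
with $C_0\geq2$ independent of $K$.

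\medskip\noindent\textbf{Step 5: conclusion.} If $r\geq1$, then $\sum_{(n_2,n_3)}\sum_q\mu_3(q)\lesssim K^2\|f_3\|_{L^2}^2$, and so $\Sigma(r)\lesssim K^2$ by \eqref{pair}. Starting from $r=N^{-2}$, we reach $r\geq1$ after at most $1+2\log N/\log K$ applications of \eqref{rec}. Hence
\[
\Sigma(N^{-2})\lesssim_KN^{\theta+2\log C_0/\log K}.
\]
Choose $K$ so large that the exponent is at most $\theta'$. The proposition then follows from \eqref{base}.
\end{proof}

\end{document}
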